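\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title[Fractal cubes and integral self-affine sets]{Topological structure of fractal cubes and integral self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F\subset\R^d$ satisfy $F=M^{-1}(F+\cD)$, where $M$ is an expanding integer matrix and $\cD\subset\Z^d$ is finite. We show that the connected components of $F+\Z^d$ are governed by a finite family of rational subspaces, the type of $F$. This extends the classification of fractal squares by Lau, Luo and Rao to all $d$, $M$ and $\cD$. For each $d\geq3$ we find all the types of fractal cubes, and prove that no non-trivial property of the type is decidable. In particular, no algorithm decides whether a fractal cube in $\R^3$ is totally disconnected.
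\end{abstract}

\maketitle

\section{\bf Introduction}

Let $M$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than one, and let $\cD\subset\Z^d$ be a finite non-empty \emph{digit set}. The non-empty compact solution of
\begin{equation}\label{eq1.1}
F=M^{-1}(F+\cD)
\end{equation}
is called an \emph{integral self-affine set}. If $M$ is multiplication by an integer $n\geq2$ and $\cD\subset\{0,\dots,n-1\}^d$, then $F$ is a \emph{fractal cube} of base $n$. It is a \emph{fractal square} if moreover $d=2$ and $1<\#\cD<n^2$. A fractal cube is the decreasing intersection of the sets $F_0=I=[0,1]^d$, $F_{k+1}=(F_k+\cD)/n$, and $F_k$ consists of \emph{cells} of side $n^{-k}$. We put
$$
H=F+\Z^d,\qquad H_k=F_k+\Z^d,\qquad X=H/\Z^d\subset\T^d=\R^d/\Z^d .
$$

\medskip

Connectedness of these sets can be tested by Hata's criterion \cite{Ha} (see also \cite{DLRWX, RX}). Xi and Xiong \cite{XX} proved that a fractal cube is totally disconnected exactly when the components of the $F_k$ have a bounded number of cells; self-affine versions are in \cite{Luo, ZH}. Lau, Luo and Rao \cite{LLR} divided fractal squares into three classes. If $H^c=\R^2\setminus H$ has a bounded component, then $F$ has a component that is neither a point nor a segment. Otherwise $F$ is totally disconnected, or its non-trivial components are parallel segments. They also gave an algorithm that finds the class, with at most $38n^{10}$ iterations. Their theorem has since been refined in the plane: the components are locally connected \cite{LRX}, and Conner, Kent, Luo and Yang \cite{CKLY} determined the range of the lambda function. Higher dimensions and self-affine extensions were left aside in \cite{LLR}, and Drozdov and Tetenov \cite{DT} showed that the statement in terms of $H^c$ is false in $\R^3$.

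\medskip

The purpose of this paper is to give a classification valid for every integral self-affine set, and to determine the dimensions in which fractal cubes can be classified by an algorithm. A subspace $V\subset\R^d$ is \emph{rational} if it is spanned by integer vectors; its image $T_V$ in $\T^d$ is then a subtorus. For a non-empty connected set $Y\subset\T^d$, let $\langle Y\rangle$ be the smallest rational subspace $V$ such that $Y$ lies in a coset of $T_V$. (It exists because $T_V\cap T_{V'}$ is a finite union of cosets of $T_{V\cap V'}$.) The \emph{type} $\cV=\cV(F)$ is the family of maximal members among the spaces $\langle Y\rangle$, where $Y$ runs over the components of $X$.

\begin{theorem}\label{th1.1}
Let $F$ be as in \eqref{eq1.1}. Then

{\rm (i)} $\cV$ is finite, and $M$ permutes its members;

{\rm (ii)} each component of $H$, and so each component of $F$, lies in a translate of a member of $\cV$;

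{\rm (iii)} if $F$ is a fractal cube and $k$ is large, then $\cV$ consists of the maximal members among the spaces ${\rm span}\{z\in\Z^d: C+z=C\}$, where $C$ runs over the components of $H_k$.
\end{theorem}

Call a closed set \emph{straight} if every continuum in it lies in a line, and let $\rho=\max\{\dim V:V\in\cV\}$. The three classes of \cite{LLR} take the following form.

\begin{theorem}\label{th1.2}
Let $F$ be as in \eqref{eq1.1}. Then

{\rm (i)} $\rho=0$ if and only if $F$ is totally disconnected;

{\rm (ii)} $\rho=1$ if and only if $H$ is straight and $F$ is not totally disconnected; the non-trivial components of $F$ are then segments, each parallel to a member of $\cV$;

{\rm (iii)} $\rho\geq2$ if and only if $H$ is not straight.

\noindent If $d=2$ and $H\neq\R^2$, then $\cV$ has exactly one member, and $\rho=2$ if and only if $H^c$ has a bounded component.
\end{theorem}

Part (i) is close to the results of \cite{XX, Luo} quoted above. A fractal square is straight if and only if its $H$ is straight (Corollary \ref{cor4.3}), so Theorem \ref{th1.2} gives back the classification in \cite{LLR}. In $\R^3$ the two conditions differ (Example \ref{ex6.3}), and Theorem \ref{th3.3} supplies a criterion for $F$ itself in every dimension.

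\medskip

One would like to complete the picture by listing the types and by computing the type from the digit set. For $d\geq3$ the list is as large as it can be, and the computation is impossible.

\begin{theorem}\label{th1.3}
Let $d\geq3$, and let $\cW$ be a finite non-empty family of rational subspaces of $\R^d$, none contained in another. Then

{\rm (i)} $\cW$ is the type of a fractal cube;

{\rm (ii)} if $\cW\ne\{\R^d\}$, no algorithm with input $(n,\cD)$ distinguishes the fractal cubes of type $\cW$ from those of type $\{\R^d\}$.

\noindent Hence every property of the type that holds for some fractal cubes in $\R^d$, and fails for others, is undecidable. Total disconnectedness is such a property.
\end{theorem}

By the algorithm of \cite{LLR}, the condition $d\geq3$ is sharp. Undecidable problems about fractals were found by Dube \cite{Du} and by Jolivet and Kari \cite{JK}. Those results use affine maps with different linear parts, and concern intersections and interior points. Here all the maps are homotheties of one ratio on a cubic grid. We reduce from Lukkarila's tiling problem \cite{Lu}. The device of reading deterministic tiles as an automaton comes from Kari \cite{Ka} and Gillibert \cite{Gi} (see also \cite{DGKPR}); what we add is a way to run it inside a single digit set.

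\medskip

Theorem \ref{th1.1} is proved in Section 2, and Theorem \ref{th1.2} in Sections 2--4 (Corollary \ref{cor2.3}, Theorems \ref{th3.3} and \ref{th4.2}). Section 5 contains the construction behind Theorem \ref{th1.3}, and Section 6 its consequences and two examples. We remark that each member of $\cV$ is attained by a component in the torus. It need not be spanned by a component of $F$ (Example \ref{ex6.3}), and we do not determine whether it is always spanned by a component of $H$.

\section{\bf Classification of $F$ by period spaces}

A \emph{$\delta$-chain} is a finite sequence whose consecutive points are at distance at most $\delta$. The \emph{$\delta$-components} of a set are its classes of points joined by $\delta$-chains in the set. We use two standard facts (see \cite{Na}).

\medskip

(C1) In a compact metric space, the component of a point is the intersection of its $\delta$-components. A bounded sequence of $\delta_j$-chains in $\R^d$ with $\delta_j\to0$ has a subsequence that converges to a continuum in the Hausdorff metric.

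(C2) If $C$ is a continuum, $U$ is open, $x\in C\cap U$ and $C\not\subset U$, then the closure of the component of $x$ in $C\cap U$ meets $\partial U$. In particular, each point of a non-trivial continuum lies in arbitrarily small non-trivial subcontinua.

\medskip

The set $H$ is closed, and \eqref{eq1.1} gives
\begin{equation}\label{eq2.1}
H+\Z^d=H,\qquad MH\subset H .
\end{equation}
Let $C$ be a $\delta$-component of $H$, or a component of $H_k$. An integer vector $z$ with $C+z=C$ is a \emph{period} of $C$, and the span $V(C)$ of the periods is the \emph{period space}. Every integer translate of $C$ is equal to $C$ or disjoint from it. So an integer vector that takes one point of $C$ into $C$ is a period.

\begin{Lem}\label{lem2.1}
For each $\delta>0$, $H$ has finitely many $\delta$-components up to integer translation. Each $\delta$-component $C$ lies within a bounded distance of $V(C)$.
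\end{Lem}

\begin{proof}
Choose a finite set $A\subset H$ such that every point of $H$ is within $\delta$ of $A+\Z^d$. Then $C$ lies within $\delta$ of $C\cap(A+\Z^d)$. This set is non-empty, which gives the first statement. It is a union of at most $\#A$ cosets of the group of periods, which gives the second.
\end{proof}

Let $Z_\delta$ be the union of the period spaces of all $\delta$-components of $H$. It is a finite union of rational subspaces, and it decreases as $\delta$ decreases. A decreasing sequence of algebraic sets is eventually constant, so there are $\delta_0>0$ and $Z$ with
$$
Z_\delta=Z\quad(\delta\leq\delta_0),\qquad Z_\delta\supset Z\quad(\delta>0).
$$
Let $\mathcal Z$ be the finite family of maximal subspaces contained in $Z$. Recall that a subspace contained in a finite union of subspaces is contained in one of them.

\begin{Lem}\label{lem2.2}
$M$ permutes $\mathcal Z$. There is $R>0$ such that, whenever $j\geq0$ and $\delta\|M^j\|\leq\delta_0$, each $\delta$-component of $H$ lies within $R\|M^{-j}\|$ of a translate of a member of $\mathcal Z$.
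\end{Lem}

\begin{proof}
Let $C$ be a $\delta$-component with $\delta\|M^j\|\leq\delta_0$. By \eqref{eq2.1}, $M^jC$ lies in a single $\delta_0$-component $C'$, and $M^j$ takes periods of $C$ to periods of $C'$. With $j=1$ this gives $MZ\subset Z$. The decreasing sequence $M^iZ$ is eventually constant and $M$ is invertible, so $MZ=Z$. Thus $M$ permutes $\mathcal Z$.

By Lemma \ref{lem2.1}, there is $R$ such that every $\delta_0$-component lies within $R$ of a translate of some $V\in\mathcal Z$. Apply this to $C'$, and then apply $M^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Let $x\in H$ have image $\bar x\in X$, and let $C_\delta(x)$ be its $\delta$-component in $H$. Chains in $X$ lift to $H$, so the image $Y_\delta$ of $C_\delta(x)$ is the $\delta$-component of $\bar x$ in $X$. It is compact, and $Y=\bigcap_\delta Y_\delta$ is the component of $\bar x$.

By Lemma \ref{lem2.2}, for each $j$ there are $\delta$ and $V_j\in\mathcal Z$ such that $C_\delta(x)$ lies within $2R\|M^{-j}\|$ of $x+V_j$. Some $V\in\mathcal Z$ equals $V_j$ for infinitely many $j$, and $\|M^{-j}\|\to0$. Hence $\langle Y\rangle\subset V$, and the component of $x$ in $H$ lies in $x+V$.

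Conversely, fix $V\in\mathcal Z$. The sets $\{\bar x: V(C_\delta(x))\supset V\}$ are compact and non-empty, and they decrease as $\delta$ decreases. Take $\bar x$ in all of them, and let $W=\langle Y\rangle$ for its component $Y$. Choose $\varepsilon>0$ such that distinct integer translates of $W$ are more than $3\varepsilon$ apart. For small $\delta<\varepsilon$, the set $Y_\delta$ lies within $\varepsilon$ of $\bar x+T_W$. A $\delta$-chain cannot pass between the $\varepsilon$-neighbourhoods of two different lifts of this coset, so $C_\delta(x)$ lies within $\varepsilon$ of $x+W$. Its periods therefore belong to $W$, and $V\subset W$. This proves $\cV=\mathcal Z$, and with it (i) and (ii).

For (iii), let $Z^{(k)}$ be the union of the period spaces of the components of $H_k$. These components are at least $n^{-k}$ apart, so for $\delta<n^{-k}$ each $\delta$-component of $H$ lies in one of them. Every cell of $H_k$ meets $H$, so each component of $H_k$ meets $H$ in a non-empty subset of one $2\sqrt d\,n^{-k}$-component. Hence
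\begin{equation}\label{eq2.2}
Z\subset Z^{(k)}\subset Z_{2\sqrt d\,n^{-k}}\qquad\text{for all }k,
\end{equation}
and $Z^{(k)}=Z$ for large $k$.
\end{proof}

\begin{Cor}\label{cor2.3}
$F$ is totally disconnected if and only if $\rho=0$.
\end{Cor}

\begin{proof}
If $\rho=0$, apply Theorem \ref{th1.1}(ii). If $\rho>0$, then by (C2) $X$ contains a non-trivial continuum small enough to lift to $H$. By Baire's theorem, a non-empty relatively open part of the lift lies in one translate of $F$. Using (C2) again, we get a non-trivial continuum in $F$.
\end{proof}

\section{\bf $F$ with straight components}

Let $\cL$ be the family of one-dimensional subspaces $L$ such that $H$ contains a translate of $L$. For $L\in\cL$, put $\Omega_L=\{\omega\in L^\perp:\omega+L\subset H\}$. This set is closed.

\begin{Lem}\label{lem3.1}
Suppose that $F$ is straight. Then

{\rm (i)} each $\Omega_L$ is totally disconnected;

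{\rm (ii)} every ray in $H$ extends to a line in $H$;

{\rm (iii)} $\cL$ is finite, its members are rational, and $M$ permutes them.
\end{Lem}

\begin{proof}
Suppose that $\Omega_L$ contains a non-trivial continuum $C$. By Baire's theorem, a translate of $F$ contains a non-empty relatively open subset of $C+L$. By (C2) it contains $C'+J$, where $C'\subset C$ is a non-trivial continuum and $J\subset L$ is a segment. This contradicts straightness. As $\Omega_L$ is locally compact, (i) follows. In particular $H$ contains no plane.

By Kronecker's theorem, the closure in $\T^d$ of a ray is a coset of a subtorus. For a ray in $H$ this coset lies in $X$, so it is a circle. This proves (ii) and the rationality in (iii).

Suppose that $x_j+T_{L_j}\subset X$ with the $L_j\in\cL$ distinct. Pass to a subsequence such that $x_j\to x$ and each $\xi\in\Z^d$ is orthogonal either to all but finitely many $L_j$ or to only finitely many. The vectors of the first kind form a group $W^\perp\cap\Z^d$, with $W$ rational. This group is finitely generated, so $L_j\subset W$ for large $j$, and $\dim W\geq2$. Comparing Fourier coefficients, we see that the Haar measures on $x_j+T_{L_j}$ converge weakly to that on $x+T_W$. Hence $x+T_W\subset X$, and $H$ contains a plane, a contradiction. So $\cL$ is finite. Finally, $M\cL\subset\cL$ by \eqref{eq2.1}.
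\end{proof}

The next step is to show that a fine chain in a straight set cannot drift away from a line, however long it is.

\begin{Prop}\label{prop3.2}
Suppose that $F$ is straight. There is $\delta>0$ with the following property. If $E\subset\Z^d$ and $F+E$ is straight, then each $\delta$-component of $F+E$ of diameter greater than $1/\delta$ lies within distance $2$ of a line parallel to a member of $\cL$.
\end{Prop}

\begin{proof}
Choose $0<\varepsilon<1/10$ so small that the following hold.

(a) If two lines in $H$ both pass within $\varepsilon$ of each of two points at distance at least $1$, then they are parallel.

(b) For each $L\in\cL$, every $2\varepsilon$-chain in $\Omega_L$ has diameter at most $1$.

\noindent We can have (a) because $\cL$ is finite. If (b) failed for every $\varepsilon$, we could truncate the offending chains and move them into a bounded set by projections of integer vectors. Then (C1) would give a non-trivial continuum in some $\Omega_L$, contrary to Lemma \ref{lem3.1}.

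\medskip

We claim that some $\delta\in(0,\varepsilon)$ has this property: \emph{if $F+E$ is straight and $x$ lies in a $\delta$-component of $F+E$ of diameter greater than $1/\delta$, then there is a line $\ell_x\subset H$ such that every $\delta$-chain in $(F+E)\cap B(x,2)$ starting at $x$ stays within $\varepsilon$ of $\ell_x$.}

Suppose not, and take counterexamples $E_j,x_j$ with $\delta_j\to0$. After integer translations and passage to a subsequence, $x_j\to x$, and there is $E\subset\Z^d$ that agrees with $E_j$ on any given finite set for all large $j$. Then $F+E$ agrees with $F+E_j$ on any given ball for large $j$, so it is straight. Stop chains from $x_j$ when they first leave a large ball. By (C1), $F+E$ contains continua through $x$ of arbitrarily large diameter. They are segments, and any two lie on a common line, since their union is a continuum. So they all lie on one line $\ell$, and $\ell\subset H$ by Lemma \ref{lem3.1}(ii). For each $j$, some $\delta_j$-chain in $(F+E_j)\cap B(x_j,2)$ starts at $x_j$ and leaves the $\varepsilon$-neighbourhood of $\ell$. A limit of these chains is a continuum in $F+E$ that contains $x$ and is not contained in $\ell$. Its union with one of the segments above contradicts straightness. The claim follows.

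\medskip

Now let $C$ be a $\delta$-component of diameter greater than $1/\delta$, and let $x,x'\in C$ with $|x-x'|\leq\delta$. Follow a $\delta$-chain in $C$ from $x$ up to its first point $y$ with $|y-x|\geq1$. It lies in $B(x,2)\cap B(x',2)$, so both $\ell_x$ and $\ell_{x'}$ pass within $\varepsilon$ of $x$ and of $y$. By (a) they are parallel, and they are at most $2\varepsilon$ apart. Thus all the lines $\ell_x$, $x\in C$, have one direction $L$, and along a $\delta$-chain they trace a $2\varepsilon$-chain in $\Omega_L$. By (b), $C$ lies within $1+\varepsilon$ of any one of them.
\end{proof}

\begin{theorem}\label{th3.3}
{\rm (i)} $H$ is straight if and only if $\rho\leq1$.

{\rm (ii)} $F$ is straight if and only if there are $\delta,R>0$ such that, for all $k$, each $\delta$-component of $M^kF$ lies within $R$ of a line. In this case the non-trivial components of $F$ are segments with finitely many directions, all of them rational.
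\end{theorem}

\begin{proof}
(i) If $\rho\leq1$, then $H$ is straight by Theorem \ref{th1.1}(ii). If $H$ is straight, so is $F$, and Proposition \ref{prop3.2} applies with $E=\Z^d$. Every $\delta$-component of $H$ is then within a bounded distance of a line, so its period space has dimension at most one. Since $Z\subset Z_\delta$, we get $\rho\leq1$.

(ii) Suppose that $F$ is straight. The set $M^kF$ is straight and has the form $F+E$, so Proposition \ref{prop3.2} gives the condition, with $R=1/\delta$. If $J$ is a non-trivial component of $F$, then for large $k$ the segment $M^kJ$ lies within $2$ of a translate of some $L_k\in\cL$. Thus $J$ lies within $2\|M^{-k}\|$ of a translate of $M^{-k}L_k\in\cL$. As $\cL$ is finite, $J$ is parallel to one of its members.

Conversely, the condition puts each continuum of $F$ within $R\|M^{-k}\|$ of a line for every $k$, and hence in a line.
\end{proof}

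\section{\bf $H^c$ in the plane}

In this section $d=2$ and $H\neq\R^2$. A \emph{$z$-periodic curve}, for $z\in\Z^2\setminus\{0\}$, is a set $\gamma+\Z z$, where $\gamma$ is a curve from some point $b$ to $b+z$. Two periodic curves with linearly independent periods intersect. The following lemma adapts the pigeonhole argument of \cite[Theorem 2.2]{LLR}.

\begin{Lem}\label{lem4.1}
If the diameters of the components of $H^c$ are not uniformly bounded, then $H^c$ contains a periodic curve.
\end{Lem}

\begin{proof}
Take a ball $B(b,3\varepsilon)\subset H^c$ with $\varepsilon<1$, and choose $j$ such that $M^{-j}\Z^2$ is $\varepsilon$-dense. The set $U=M^{-j}H^c$ is invariant under $M^{-j}\Z^2$, lies in $H^c$ by \eqref{eq2.1}, and contains curves of arbitrarily large diameter. A curve of large diameter has many points at mutual distances greater than $1$. Two of them, $p$ and $p'$, satisfy $|p'-p-z|<\varepsilon$ for some $z\in\Z^2$, and $z\neq0$. Translating the curve by an element of $M^{-j}\Z^2$, we may assume $|p-b|\leq\varepsilon$. Then $p'\in B(b+z,3\varepsilon)\subset H^c$, so $b$ and $b+z$ are joined by a curve in $H^c$.
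\end{proof}

\begin{theorem}\label{th4.2}
The type $\cV$ has exactly one member, and the following are equivalent:

{\rm (i)} $\cV=\{\R^2\}$;

{\rm (ii)} the components of $H^c$ have uniformly bounded diameters;

{\rm (iii)} $H^c$ has a bounded component.
\end{theorem}

\begin{proof}
If $z\ne0$ is a period of a $\delta$-component $C$, then a $\delta$-chain from $x\in C$ to $x+z$ gives a $z$-periodic polygonal curve, with vertices in $C$ and sides of length at most $\delta$.

If $\cV$ had two members, they would be lines, and two $\delta_0$-components would have independent periods. The corresponding curves cross, so some of their vertices are within $\delta_0$ of each other. The two $\delta_0$-components then coincide, and $Z=\R^2$, a contradiction.

Assume (i). If (ii) fails, Lemma \ref{lem4.1} gives a $z$-periodic curve in $H^c$. Its distance from $H$ exceeds some $\delta>0$. Some $\delta$-component has a period independent of $z$, and so gives a periodic curve within $\delta$ of $H$ that meets the first one. This is impossible, so (ii) holds. Clearly (ii) implies (iii). Finally, the boundary of a bounded component of $H^c$ is a compact subset of $H$ that separates the plane. It contains a continuum that separates the plane, and such a continuum does not lie in a line. So (iii) implies (i) by Theorem \ref{th3.3}.
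\end{proof}

This completes the proof of Theorem \ref{th1.2}. We now compare it with \cite{LLR}.

\begin{Cor}\label{cor4.3}
A fractal square $F$ is straight if and only if $H$ is straight.
\end{Cor}

\begin{proof}
Suppose that $F$ is straight. A fractal square with two non-parallel segments is not straight \cite[Corollary 2.4]{LLR}, so all segments in $F$ are parallel to one line $L$. By Baire's theorem the same is true of $H$. Let $\pi$ be the projection onto $L^\perp$, and let $\Delta$ be the union of the lines $x_1\in\Z$ and $x_2\in\Z$. Those not parallel to $L$ meet $H$ in nowhere dense sets, so $\pi(H\cap\Delta)$ is meagre in $L^\perp$.

Let $C\subset H$ be a continuum. If $C$ misses $\Delta$, it lies in a translate of $F$, and so in a line. Otherwise, by (C2), each point of $C\setminus\Delta$ is joined to $\Delta$ by a continuum in a translate of $F$, that is, by a segment parallel to $L$. Hence the connected set $\pi(C)$ lies in $\pi(H\cap\Delta)$, and is a point. The converse is trivial.
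\end{proof}

\section{\bf Fractal cubes built from tile sets}

Let $Q$ and $\Sigma$ be finite non-empty sets of colours. A \emph{tile set} is a subset $\cT\subset Q\times\Sigma\times\Sigma\times Q$; the tile $(q,\alpha,\beta,q')$ has west colour $q$, south colour $\alpha$, north colour $\beta$ and east colour $q'$. We say that $\cT$ \emph{tiles the plane} if there are colours with
\begin{equation}\label{eq5.1}
(q_{i,h},\ \alpha_{i,h},\ \alpha_{i,h+1},\ q_{i+1,h})\in\cT\qquad\text{for all } i,h\in\Z .
\end{equation}
By compactness, it is enough that $\cT$ tiles arbitrarily large squares. We call $\cT$ \emph{deterministic} if a tile of $\cT$ is determined by $(q,\alpha)$, and also by $(q,\beta)$. This section proves the following theorem.

\begin{theorem}\label{th5.1}
Let $d$ and $\cW$ be as in Theorem \ref{th1.3}. From a deterministic tile set $\cT$ one can compute the base and the digit set of a fractal cube $F\subset\R^d$ such that

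{\rm (i)} if $\cT$ tiles the plane, then $\cV(F)=\{\R^d\}$, and some component of $F$ lies in no hyperplane;

{\rm (ii)} if $\cT$ does not tile the plane, then $\cV(F)=\cW$.
\end{theorem}

For $q\in Q$ and words $w,w'$ over $\Sigma$, write $g_q(w)=w'$ if there is a row of matching tiles with colour $q$ at its west end, whose south side reads $w$ and whose north side reads $w'$. Let $g_q$ fix the empty word. By determinism, $g_q$ is an injective partial map. If $(q,\alpha,\beta,q')\in\cT$ and $g_{q'}(w)$ is defined, then
\begin{equation}\label{eq5.2}
g_q(\alpha w)=\beta\, g_{q'}(w).
\end{equation}

The main part of the digit set will be a network of thin wires. The digits of a point moving in it spell a word over $\Sigma$, and passing a labelled edge applies some $g_q^{\pm1}$ to a tail of this word. Gates in the network force a long path to lay one more row of tiles at every scale. The construction has four steps.

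\medskip

\noindent{\bf 1. Circles for $\cW$.} For $W\in\cW$, choose a basis of integer vectors and a point $p_W\in\T^d$. Let $\Theta_W$ be the union of the circles $p_W+T_{\R v}$, with $v$ in the basis; if $W=\{0\}$, let $\Theta_W=\{p_W\}$. Then $\Theta_W$ is connected and $\langle\Theta_W\rangle=W$. The sets $\Theta_W$ and $\Theta_{W'}$ meet only if $p_W-p_{W'}$ lies in one of finitely many subtori of dimension at most $2<d$. So we can take the $p_W$ with dyadic rational coordinates and the $\Theta_W$ pairwise disjoint. Put $\Theta=\bigcup_W\Theta_W$.

\medskip

\noindent{\bf 2. The track.} Identify $Q$ with $\{1,\dots,r\}$. Let $s=r+d$, $m=2s+1$ and $o=(s,\dots,s)$. We regard $\Z^d$ as the grid graph, and denote the standard basis by $e_1,\dots,e_d$. The points of $o+m\Z^d$ are called \emph{nodes}, and the straight path from a node $p$ to $p+me_j$ is a \emph{link}.

The \emph{track} $G\subset\Z^d$ is the graph formed by all links and by the edges on the lines $p+qe_1+\R e_2$, where $p$ is a node and $q\in Q$. On such a line, each edge from $z$ to $z+e_2$ with $z_2\equiv-1\pmod m$ receives the \emph{label} $q$ and points from $z$ to $z+e_2$. The other edges are unlabelled. The \emph{$q$-detour} of the link from $p$ to $p+me_2$ is the path in $G$ with corners
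$$
p,\qquad p+qe_1,\qquad p+qe_1+me_2,\qquad p+me_2 .
$$
It has exactly one labelled edge. For $j\neq2$, an edge of $G$ of direction $e_j$ has all its other coordinates congruent to $s$ modulo $m$. We note two properties.

(G1) A vertex of $G$ has at most one coordinate congruent to $0$ or $-1$ modulo $m$.

(G2) If translation by $c\in\Z^d$ takes some edge of $G$ of direction $e_1$, and some edge of $G$ of direction $e_3$, to edges of $G$, then $c\in m\Z^d$.

\medskip

\noindent{\bf 3. Gates and wires.} A \emph{state} is a pair $(c,\alpha)$, where $c$ is a vertex of the finite graph $\overline G=G/m\Z^d$ and $\alpha\in\Sigma$. There are two kinds of \emph{transitions}.

(T1) An unlabelled edge from $c$ to $c+e_j$ in $\overline G$ and a colour $\alpha$ give an unlabelled transition $(c,\alpha)\to(c+e_j,\alpha)$ of direction $e_j$.

(T2) An edge from $c$ to $c+e_2$ with label $q$ and a tile $(q,\alpha,\beta,q')\in\cT$ give a transition $(c,\alpha)\to(c+e_2,\beta)$ of direction $e_2$, with label $q'$.

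To each state we assign a \emph{gate}. It consists of two disjoint paths, the \emph{entrance} and the \emph{exit}, joined by $r$ disjoint paths called \emph{rungs}, one for each $q\in Q$. Rung $q$ has two labelled edges. Both have label $q$, and both point towards the part of the rung between them. The vertices of this part are called \emph{$q$-raised}. To each transition $\sigma\to\sigma'$ we assign a \emph{wire}, a path from the exit of gate $\sigma$ to the entrance of gate $\sigma'$. Rungs and wires are attached at distinct points.

\medskip

\noindent{\bf 4. The network.} Let $n=mN$. For $u\in\Z^d$, call $nu+\{0,\dots,n-1\}^d$ the \emph{box} $u$.

\begin{Lem}\label{lem5.2}
For all large $N$ there is an $n\Z^d$-periodic subgraph $\Gamma\subset G$, made of copies of the gates and wires that are disjoint except at the points of attachment, with the following properties.

{\rm (N1)} Two vertices of $\Gamma$ at distance one are joined by an edge of $\Gamma$.

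{\rm (N2)} Each box contains one copy of each gate. For each $u$, a transition $\sigma\to\sigma'$ of direction $e_j$ has a wire from the exit of gate $\sigma$ in box $u$ to the entrance of gate $\sigma'$ in box $u+e_j$. It consists of a first part in box $u$, one crossing edge, and a second part in box $u+e_j$.

{\rm (N3)} The labelled edges of $G$ that lie in $\Gamma$ are the two prescribed edges on each rung, and the crossing edges of the labelled transitions. Such a crossing edge has the label of its transition.

{\rm (N4)} The first part of each wire contains a link of every direction.

\noindent Moreover, the distance in $\T^d$ between $\Gamma/n$ and $\Theta$ is bounded below by a positive constant independent of $N$.
\end{Lem}

\begin{proof}
We first draw the gates and wires in $\T^d\setminus\Theta$ as polygonal arcs with sides parallel to the axes. Begin with the following small disjoint pieces: a tripod for each branch point; two segments parallel to $e_2$ for each rung; an arc with sides in all $d$ directions for the first part of each wire; and, for each transition of direction $e_j$, a segment parallel to $e_j$ across the hypersurface $x_j\in\Z$. Apart from these crossings, all pieces lie in $(0,1)^d$.

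Since $d\geq3$, removing finitely many segments from $(0,1)^d$ leaves a connected open set. So we can join the free ends one pair at a time inside $(0,1)^d$, avoiding $\Theta$ and everything drawn before. On each rung we join the ends with the larger second coordinate of its two segments to each other.

Lift the drawing to $\R^d$ and move each corner $x$ to the node $o+m\lfloor Nx\rfloor$, where the integer part is taken in each coordinate. For large $N$ this preserves the order of the coordinate values that occur, and sends distinct values far apart. We get a periodic drawing of the same graph by links. In each of the two chosen segments of rung $q$, replace a link away from the ends by its $q$-detour. On the wire of a transition with label $q'$, replace the link that passes between the boxes by its $q'$-detour; the labelled edge of this detour is the crossing edge. This gives (N2)--(N4). After scaling by $1/n$, the result is within $O(1/N)$ of the original drawing, which gives the last statement.

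For (N1), consider the cubical block of side $m$ centred at a node. Its part of $\Gamma$, if not empty, consists of straight arms from the node, or of one straight arm continued by half a detour. No extra adjacencies occur inside it. Only the tips of the arms lie on the surface of the block, and each tip faces the other half of the same link or detour.
\end{proof}

Let $\cD'$ be the set of vertices of $\Gamma$ in box $0$. Let $F'$ be the fractal cube of base $n$ with this digit set, and define $H',H_i',X'$ accordingly. Each $a\in\cD'$ lies on a gate, or on a part of a wire attached to that gate within the box. We write $(c(a),\alpha(a))$ for the state of this gate. Put
$$
E_0=\Z^d,\qquad E_{i+1}=nE_i+\cD' .
$$
Then $H_i'=(E_i+I)/n^i$, and $E_i$ consists of vertices of $\Gamma$ for $i\geq1$.

\begin{Prop}\label{prop5.3}
If $\cT$ tiles the plane, then each $H_i'$ has a component with period space $\R^d$, and $F'$ contains a continuum that lies in no hyperplane.
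\end{Prop}

\begin{proof}
Fix a tiling \eqref{eq5.1}. We construct connected subgraphs $P_i\subset G$ with vertices in $E_i$, and integer \emph{heights} $h$ on their vertices, such that

\smallskip
$(*)$ \emph{$h$ is constant along unlabelled edges of $P_i$; if a labelled edge of $P_i$ points from $z$ to $z'$, then $h(z')=h(z)+1$ and its label is $q_{i,h(z)}$.}
\smallskip

\noindent Start with a connected subgraph $P_0$ that has no labelled edge, and $h=0$.

Given $P_i$, assign to each of its vertices $z$ the state $\sigma(z)=(z\bmod m,\ \alpha_{i,h(z)})$. In box $z$, take the gate $\sigma(z)$ and the attached parts of wires, and delete the raised vertices of every rung except rung $q_{i+1,h(z)}$. The remaining graph is connected. Give its raised vertices height $h(z)+1$, and its other vertices height $h(z)$.

For each edge from $z$ to $z+e_j$ in $P_i$, there is a transition $\sigma(z)\to\sigma(z+e_j)$. If the edge is unlabelled, this is (T1). If it is labelled, this is (T2) for the tile at position $(i,h(z))$, and the transition has label $q_{i+1,h(z)}$. Add the crossing edge of its wire between the boxes $z$ and $z+e_j$. The graph $P_{i+1}$ so obtained is connected and satisfies $(*)$.

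The sets $C_i=(P_i+I)/n^i$, where we use the vertex set of $P_i$, are connected and decreasing, and $C_i\subset H_i'$. If $P_0$ is the union of all links, then each $C_i$ is $m\Z^d$-periodic. This proves the first statement.

If $P_0=\{o\}$, then $C=\bigcap_iC_i$ is a continuum in $o+F'$, and it meets every cell of $C_1$. By (N4), for each $j$ the set $nC$ meets two cubes $z+I$ and $z+me_j+I$. If $C$ lay in a hyperplane with normal $\xi\ne0$, we would have $m|\xi_j|\leq\sum_l|\xi_l|$ for all $j$. This is impossible, since $m>d$.
\end{proof}

\begin{Prop}\label{prop5.4}
If $F'$ is not totally disconnected, then $\cT$ tiles the plane.
\end{Prop}

\begin{proof}
Fix $k\geq3$. By \eqref{eq2.1}, $H'$ contains continua of arbitrarily large diameter. By (G1), $F'$ misses every face of $I$ of codimension two. So distinct translates $F'+z$ and $F'+z'$ meet only if $z$ and $z'$ are neighbours in the grid. Since $n^kH'=E_k+F'$, it follows that $E_k$ contains grid paths of arbitrarily large diameter.

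For $z\in E_k$, let $z^{(i)}=\lfloor z/n^{k-i}\rfloor\in E_i$ for $0\leq i\leq k$, and let $a_i(z)=z^{(i)}-nz^{(i-1)}\in\cD'$ for $1\leq i\leq k$. Thus $z^{(i+1)}$ lies in box $z^{(i)}$. When $z$ moves by $e_j$ and $z^{(i)}$ changes, all of $z^{(i)},\dots,z^{(k)}$ move by $e_j$.

Choose a path $\gamma$ in $E_k$ such that the values of $z^{(0)}$ at its two ends differ by at least $4$ in some coordinate. For $1\leq i\leq k$, as $z$ runs along $\gamma$, the point $z^{(i)}$ makes a walk $\gamma^{(i)}$, with pauses, in $\Gamma$; here we use (N1). Its ends lie in boxes that differ by at least $4$ in some coordinate. So $\gamma^{(i)}$ visits two different gates, and runs through a whole wire.

\medskip

\emph{Step 1. For $1\leq i<k$ and $z\in\gamma$, we have $c(a_{i+1}(z))=z^{(i)}\bmod m$.}

While $z^{(i)}$ is fixed, $z^{(i+1)}$ moves inside one box, and the state of $a_{i+1}(z)$ does not change. When $z^{(i)}$ moves by $\pm e_j$, the point $z^{(i+1)}$ passes a crossing edge, and $c(a_{i+1}(z))$ moves by $\pm e_j$ along an edge of $\overline G$. Hence $c(a_{i+1}(z))-z^{(i)}$ is constant modulo $m$ along $\gamma$, and translation by this constant takes each edge of $\gamma^{(i)}$ to an edge of $G$. By (N4) and (G2), the constant is zero.

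\medskip

\emph{Step 2. For $1\leq i\leq k$ there are words $w_i(z)\in\Sigma^{k-i}$, $z\in\gamma$, such that for neighbours $z,z'$ on $\gamma$, in either order,}
\begin{equation}\label{eq5.3}
w_i(z')=\begin{cases} g_q(w_i(z)) & \text{if an edge with label $q$ points from $z^{(i)}$ to $z'^{(i)}$},\\
w_i(z) & \text{if no labelled edge joins $z^{(i)}$ and $z'^{(i)}$}.\end{cases}
\end{equation}

Let $w_k(z)$ be empty. Given $w_{i+1}$, write $a=a_{i+1}(z)$ and define
\begin{equation}\label{eq5.4}
w_i(z)=\begin{cases}\alpha(a)\,g_q^{-1}(w_{i+1}(z)) & \text{if $a$ is $q$-raised},\\
\alpha(a)\,w_{i+1}(z)&\text{if $a$ is not raised}.\end{cases}
\end{equation}
The first line is defined for the following reason. The walk $\gamma^{(i+1)}$ does not stay in one raised part. So we can go from $z$ along $\gamma$, in one of the two directions, until $z^{(i+1)}$ first leaves that part. Up to that moment $w_{i+1}$ is constant. The last step goes backwards through an edge with label $q$, so $w_{i+1}(z)$ is in the range of $g_q$.

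We check \eqref{eq5.3}. Put $a'=a_{i+1}(z')$. Suppose first that $z^{(i)}=z'^{(i)}$. Then $\alpha(a)=\alpha(a')$. If no labelled edge joins $z^{(i+1)}$ and $z'^{(i+1)}$, then the same formula in \eqref{eq5.4} applies to $z$ and $z'$, and $w_{i+1}(z)=w_{i+1}(z')$. Otherwise we may assume that an edge with label $q$ points from $z^{(i+1)}$ to $z'^{(i+1)}$. It lies on a rung, so $a$ is not raised and $a'$ is $q$-raised, and $w_{i+1}(z')=g_q(w_{i+1}(z))$. In both cases $w_i(z)=w_i(z')$.

Suppose next that $z'^{(i)}=z^{(i)}+e_j$. Then $z^{(i+1)}$ and $z'^{(i+1)}$ are the ends of the crossing edge of a transition from the state of $a$ to that of $a'$, and neither is raised. By Step 1, this transition comes from the edge of $G$ between $z^{(i)}$ and $z'^{(i)}$. If that edge is unlabelled, (T1) gives $\alpha(a')=\alpha(a)$ and $w_{i+1}(z')=w_{i+1}(z)$. If it has label $q$, (T2) gives a tile $(q,\alpha(a),\alpha(a'),q')$, and the crossing edge has label $q'$. By \eqref{eq5.2},
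$$
w_i(z')=\alpha(a')\,g_{q'}(w_{i+1}(z))=g_q\big(\alpha(a)\,w_{i+1}(z)\big)=g_q(w_i(z)).
$$

\medskip

\emph{Step 3. There is $z\in\gamma$ for which $a_2(z),\dots,a_k(z)$ are all raised.}

Call a subpath of $\gamma$ an \emph{$i$-passage} if $z^{(i)}$ has a constant value $u$ on it, and has the values $u-e$ and $u+e$ at the vertices just before and just after it, for some $e\in\{\pm e_1,\dots,\pm e_d\}$. There is a $1$-passage, because $\gamma^{(1)}$ runs through a whole link.

Consider an $i$-passage with $i<k$. Along it, $z^{(i+1)}$ stays in box $u$, arriving from box $u-e$ and leaving to box $u+e$. By (N2), one of these two crossing edges is on a wire attached to an entrance in box $u$, and the other is on a wire attached to an exit. They belong to the same gate, since different gates are not connected within a box. So $z^{(i+1)}$ runs through a whole rung. Let $u'$ be the raised end of a labelled edge on that rung. Its only neighbours in $\Gamma$ are $u'\pm e_2$, so the $i$-passage contains an $(i+1)$-passage with value $u'$. By induction we get nested passages, and the vertex of the last one is the required $z$.

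\medskip

For this $z$, formula \eqref{eq5.4} shows that $w_{i+1}(z)$ is obtained from $w_i(z)$ by deleting the first letter and applying some $g_q$. We thus have rows of tiles of lengths $k-2,k-3,\dots,1$ that match when stacked with their east ends aligned. They contain a tiled square of side $\lfloor(k-1)/2\rfloor$. Since $k$ is arbitrary, $\cT$ tiles the plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.1}]
Let $X_1'=H_1'/\Z^d$. Choose a rational $\eta>0$ so small that, for all large $N$, the closed $\eta$-neighbourhoods $U_W$ of the $\Theta_W$ are disjoint from each other and from $X_1'$. We also require distinct integer translates of each $W\in\cW$ to be more than $2\eta$ apart. Take $N$ so large that $\sqrt d/n<\eta$, and such that $n=mN$ is congruent to $1$ modulo the denominators of the $p_W$. This is possible because $m$ is odd. Then $n\Theta\subset\Theta$.

Let $\cD''$ be the set of digits $a$ for which the image of $(a+I)/n$ in $\T^d$ meets $\Theta$. Let $F$ be the fractal cube with digit set $\cD=\cD'\cup\cD''$. All the conditions we need on $\eta$, $N$ and $\Gamma$ can be checked in finitely many steps, so an exhaustive search computes $(n,\cD)$.

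If $\cT$ tiles the plane, then (i) follows from Proposition \ref{prop5.3} and Theorem \ref{th1.1}(iii), since $F'\subset F$ and $H_k'\subset H_k$.

Suppose that $\cT$ does not tile the plane. Since $n\Theta\subset\Theta$, all base $n$ digits of a point of $\Theta$ lie in $\cD''$. So $\Theta\subset X$, and each $W\in\cW$ is contained in $\langle Y\rangle$ for some component $Y$ of $X$. It remains to prove that every $\langle Y\rangle$ is contained in a member of $\cW$. The set $X$ is covered by the disjoint compact sets $X_1'$ and $U_W$, so each of the connected sets $n^jY\subset X$ lies in one of them.

\medskip

Case 1. There is $j_0$ with $n^jY\subset X_1'$ for all $j\geq j_0$. Write a point $y\in n^{j_0}Y$ as $\sum_{i\geq1}a_in^{-i}$ with $a_i\in\cD$. Then $n^{i-1}y$ lies in the cell of $a_i$, and also in $X_1'$. The cells of $\cD''$ lie in the sets $U_W$, so $a_i\in\cD'$. Hence $n^{j_0}Y\subset X'$. By Proposition \ref{prop5.4} and Corollary \ref{cor2.3}, $X'$ is totally disconnected. So $n^{j_0}Y$ is a point, and therefore so is $Y$.

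\medskip

Case 2. There is $W\in\cW$ with $n^jY\subset U_W$ for infinitely many $j$. For such $j$, the set $Y$ is covered by the closed $\eta n^{-j}$-neighbourhoods of the finitely many cosets of $T_W$ that multiplication by $n^j$ takes to $p_W+T_W$. These neighbourhoods are disjoint, so $Y$ lies in one of them. Letting $j\to\infty$, we get $\langle Y\rangle\subset W$.
\end{proof}

\section{\bf Undecidability and examples}

Lukkarila \cite{Lu} proved that \emph{no algorithm decides whether a finite tile set tiles the plane, even if each tile of the set is determined by the colours on any two adjacent sides}. Such tile sets are deterministic in our sense.

\begin{proof}[Proof of Theorem \ref{th1.3}]
For (i), apply Theorem \ref{th5.1} to a single tile whose west and east colours differ. An algorithm as in (ii), applied to the fractal cube of Theorem \ref{th5.1}, would decide whether a deterministic tile set tiles the plane. This contradicts Lukkarila's theorem. Finally, a property that holds for some types and fails for others separates $\{\R^d\}$ from some other type $\cW$. Total disconnectedness is the property $\rho=0$, by Corollary \ref{cor2.3}.
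\end{proof}

\begin{Cor}\label{cor6.1}
Let $d\geq3$, and consider fractal cubes $F\subset\R^d$.

{\rm (i)} Each of the following is undecidable: $F$ is totally disconnected; $F$ has non-trivial components and they are parallel segments; $F$ has a component that is neither a point nor a segment.

{\rm (ii)} There is no computable function $f$ such that the components of $H_{f(n)}$ are bounded for every totally disconnected $F$ of base $n$.

{\rm (iii)} There is no computable function $f$ such that each component of each $F_k$ has at most $f(n)$ cells for every totally disconnected $F$ of base $n$.
\end{Cor}

\begin{proof}
For (i), apply Theorem \ref{th5.1} with $\cW=\{\{0\}\}$ and with $\cW=\{\R e_1\}$, and use Theorem \ref{th1.2}.

For a given $k$, boundedness of the components of $H_k$ can be checked on a finite graph. By \eqref{eq2.2} it implies that $F$ is totally disconnected. So a function as in (ii) would decide total disconnectedness.

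Given a function as in (iii), search for $k$ such that either the components of $H_k$ are bounded, or a component of $F_k$ has more than $f(n)$ cells. If $F$ is totally disconnected, the first happens, by Theorem \ref{th1.1}(iii), and the second never does. If $F$ has a non-trivial component, the second happens and the first never does. Again we would have a decision procedure.
\end{proof}

For each $n$ there are only finitely many digit sets, so the bounds in (ii) and (iii) do exist, by Theorem \ref{th1.1} and \cite{XX}. The corollary says that they cannot be made effective. We end with two small examples in $\R^3$.

\begin{Exa}\label{ex6.2}{\rm
Let $n=5$ and $\cD=\{(t,1,1),\ (3,t,3):0\leq t\leq4\}$. The components of $H_1$ are straight bars parallel to $e_1$ or $e_2$. The set $F$ contains $[0,1]\times\{\frac14\}\times\{\frac14\}$ and $\{\frac34\}\times[0,1]\times\{\frac34\}$. By \eqref{eq2.2} and Theorem \ref{th1.1}(ii), $\cV=\{\R e_1,\R e_2\}$. So all non-trivial components of $F$ are segments, but they are not all parallel.}
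\end{Exa}

\begin{Exa}\label{ex6.3}{\rm
Let $n=3$ and $\cD=\{(t,0,0),\ (0,t,2):0\leq t\leq2\}$. The third coordinate of a point of $F$ lies in the middle-third Cantor set, so each component lies in a horizontal slice. Let $S$ be the set of places where the height of the slice has the digit $0$. The slice is $A_S\times A_{S^c}$, where
$$
A_S=\Big\{\sum_{i\in S}t_i3^{-i}:t_i\in\{0,1,2\}\Big\}.
$$
The set $A_S$ contains an interval only if $S$ is cofinite. Hence one factor is totally disconnected, and $F$ is straight. On the other hand, $F$ contains $[0,1]\times\{0\}\times\{0\}$ and $\{0\}\times[0,1]\times\{1\}$, so $H$ contains the first two coordinate axes. Thus $\cV=\{\R^2\times\{0\}\}$, and Corollary \ref{cor4.3} has no analogue in $\R^3$.}
\end{Exa}

\end{document}
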